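\documentclass{amsart}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Trop}{\operatorname{Trop}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title{Connectivity of tropicalizations via traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct and elementary proof of the theorem of Cartwright and Payne that tropicalizations of irreducible varieties are connected through codimension~1. The argument treats all dimensions and characteristics at once, and its main tools are Newton polygons and the geometric series.
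\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a field with a real valuation, possibly trivial, and let $X \subset \GG_m^n$ be an irreducible closed subvariety of dimension~$d$. Its tropicalization $\Trop(X) \subset \RR^n$ consists of the vectors $(\val(\xi_1), \ldots, \val(\xi_n))$, where $\xi$ runs over the points of $X$ in all valued extensions of~$K$. Bieri and Groves showed that this set underlies a finite polyhedral complex of pure dimension~$d$ \cite[Theorem~A]{BG}; see also \cite[Section~3]{Gubler}.

Call two facets of such a complex adjacent if they meet in a face of dimension $d-1$. The complex is \emph{connected through codimension~1} if any two facets are linked by a chain of adjacent facets. When $d = 0$, we take this to mean that it is a single point. Our purpose is to give a simple proof of the following result.

\begin{thm}[{\cite[Theorem~1]{CP}}] \label{thm:main}
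Let $K$ be complete, algebraically closed, or real closed with convex valuation ring. For every irreducible closed subvariety $X \subset \GG_m^n$ over $K$, the complex $\Trop(X)$ is connected through codimension~1.
\end{thm}

The theorem answers a question of Einsiedler, Lind, and Thomas. Ordinary connectedness was proved in \cite{EKL} using rigid analytic geometry, and an induction on dimension for the stronger statement was proposed in \cite{BJSST}. Cartwright and Payne found gaps in that induction and gave a complete proof, which rests on three substantial results: Bertini's irreducibility theorem, the Osserman--Payne theorem on lifting tropical intersections, and, for the case of curves, the connectedness theorem of either Berkovich or Zariski. The textbook proof is also an induction starting from curves \cite[Theorem~3.5.1 and Proposition~6.6.22]{MS}. The higher connectivity theorems of \cite{MY, GHM} use toric Bertini theorems, and take the case of curves as an input. Lee's recent combinatorial approach \cite{Lee} concerns complexes with a unique balancing up to scale, a property that $\Trop(X)$ need not have.

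The proof given here has no induction, and uses no Bertini theorem, lifting theorem, or earlier connectedness theorem. From tropical geometry we assume only the theorem of Bieri and Groves, which is needed to state the result. The idea is to project $\Trop(X)$ to $\RR^d$ with finite fibers. If Theorem~\ref{thm:main} failed, the sheets of this projection would fall into two groups that stay apart outside a set of codimension~2. Summing a monomial over the sheets in one group gives a partial trace, which is locally a Laurent series in $d$ variables. A set of codimension~2 does not disconnect $\RR^d$, so the same series appears everywhere, and a growth estimate shows that it is a Laurent polynomial. This contradicts Galois theory.

\begin{ex}
Consider the curve $y^2 + y + x = 0$ over $\CC$, with the trivial valuation. Its tropicalization has three rays, spanned by $(1,0)$, $(1,1)$, and $(-2,-1)$. There are two sheets over the half-line $\val(x) > 0$, and the partial trace of $y$ on the sheet spanned by $(1,1)$ is
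\[
-x - x^2 - 2x^3 - 5x^4 - \cdots.
\]
This series stops converging at $\val(x) = 0$, exactly where the two sheets meet.
\end{ex}

The strategy is adapted from the classical proof, by Noether normalization and Liouville's theorem, that an irreducible complex variety is connected in the Euclidean topology \cite[Chapter~VII, Section~2]{Shafarevich}. The use of generic projections goes back to \cite{BG}. The Laurent expansions of $1/f$ in Lemma~\ref{lem:series} are those of \cite[Chapter~6]{GKZ} and, over valued fields, \cite[Section~2.1]{EKL}.

\section{Proof of the connectivity theorem}

We first pass to a complete field and choose a projection. We then describe the fibers of the projection, and expand sums over their points as Laurent series. The theorem follows by comparing these series.

\begin{prop} \label{prop:complete}
If $K$ is algebraically closed, or real closed with convex valuation ring, then the base change of $X$ to the completion $\widehat K$ is irreducible and has the same tropicalization as $X$.
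\end{prop}

\begin{proof}
The tropicalizations agree because the completion of any valued extension of $K$ contains $\widehat K$. Next, we claim that $E = \overline K \otimes_K \widehat K$ is a field. This is clear if $K = \overline K$. In the real closed case, every $a \in K$ satisfies $0 < (1+a^2)^{-1} \leq 1$, so $\val(1+a^2) \leq 0$ by convexity. Hence $-1$ is not a square in $\widehat K$, and $E = \widehat K(\sqrt{-1})$.

Let $Y$ be an irreducible component of $X_{\overline K}$ that surjects onto $X$. An irreducible variety over an algebraically closed field stays irreducible over every extension field \cite[4.4.4]{EGA}. Thus $Y \times_K \widehat K = Y \times_{\overline K} E$ is irreducible, and it surjects onto $X_{\widehat K}$.
\end{proof}

From now on, $K$ is complete and $X$ has its reduced structure. Write $\Sigma = \Trop(X)$, let $z_1, \ldots, z_n$ be the coordinates on the torus, and let $S$ and $L$ be the coordinate ring and function field of $X$.

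We use the following terminology in any number of variables. The \emph{weight} of a term $cz^u$ at a real vector $w$ is $\val(c) + u \cdot w$. The least weight of a term of a Laurent polynomial is its \emph{Gauss valuation} at $w$, and this extends to a valuation on rational functions. A term is \emph{dominant} if it is the only one of least weight. By the ultrametric inequality, a Laurent polynomial with a dominant term at $w$ has no zero with valuation~$w$. In one variable, the Newton polygon gives the converse: a nonzero Laurent polynomial with no dominant term at $w$ has a root of valuation $w$, for any extension of the valuation to the algebraic closure.

\begin{lem} \label{lem:coords}
In proving Theorem~\ref{thm:main}, we may assume that the projection $\pi \colon \RR^n \to \RR^d$ to the first $d$ coordinates is injective on each facet of $\Sigma$, and that $z_1, \ldots, z_d$ is a separating transcendence basis for $L$ over $K$.
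\end{lem}

\begin{proof}
A general rational subspace of dimension $n-d$ is complementary to the direction space of every facet. After a change of basis in $\ZZ^n$, this subspace is the kernel of $\pi$. Then $\pi(\Sigma)$ has nonempty interior. A nonzero polynomial has a dominant term away from finitely many hyperplanes, so $z_1, \ldots, z_d$ are algebraically independent on $X$.

In positive characteristic, choose a power $q$ of the characteristic such that $z_{d+1}^q, \ldots, z_n^q$ are separable over $K(z_1, \ldots, z_d)$, and replace $X$ by its image under the finite map $(z_1, \ldots, z_d, z_{d+1}^q, \ldots, z_n^q)$. The only effect on $\Sigma$ is to multiply the last $n-d$ coordinates by~$q$.
\end{proof}

With these coordinates, the fibers $\Sigma_w = \Sigma \cap \pi^{-1}(w)$ are finite. Since $\pi$ has an affine inverse on each facet, there is a constant $C$ such that
\begin{equation} \label{eq:growth}
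|p| \leq C \, (1 + |\pi(p)|) \quad \mbox{for all } p \in \Sigma,
\end{equation}
where $|\cdot|$ is the Euclidean norm. In particular, $\pi$ is proper on $\Sigma$.

Set $x = (z_1, \ldots, z_d)$, $R = K[x^{\pm 1}]$, and $F = K(x)$, and let $\sigma_1, \ldots, \sigma_m$ be the $F$-embeddings of $L$ in an algebraic closure $\overline F$. For each $w \in \RR^d$, choose any extension $v_w$ to $\overline F$ of the Gauss valuation at $w$. Each embedding then determines a point
\[
p_i(w) = \big( v_w(\sigma_i z_1), \ldots, v_w(\sigma_i z_n) \big) \in \Sigma_w.
\]
The next lemma collects some standard facts, which we prove for completeness. Part~(a) is a form of Kapranov's theorem \cite[Theorem~2.1.1]{EKL}, and part~(b) appears in \cite[Section~2]{MY}, where it is deduced from work of Payne.

\begin{lem} \label{lem:fibers}
Let $y = z^a \in S$ be a monomial, and let $f \in R[T]$ be an irreducible polynomial with $f(y) = 0$.
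\begin{enumerate}
\item[(a)] As a Laurent polynomial in $x$ and $T$, $f$ has a dominant term at $(w,r)$ if and only if $r$ is not in the finite set $a \cdot \Sigma_w$.
\item[(b)] The ring $S$ is integral over $R$.
\item[(c)] Every point of $\Sigma_w$ is one of the $p_i(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $r \in a \cdot \Sigma_w$, then $f$ has a zero with valuation $(w,r)$, so no term is dominant. Conversely, suppose two terms have least weight at $(w,r)$. Their exponents differ in one of the $d+1$ variables, say $s$. View $f$ as a Laurent polynomial in $s$ over the field of rational functions in the other variables, with the Gauss valuation given by their weights. By the Newton polygon, $f$ has a root whose valuation is the weight of~$s$. Since $f$ is irreducible, adjoining this root gives the function field $F(y)$ of the hypersurface $f = 0$. So $F(y)$ has a valuation, extending that of $K$, with values $(w,r)$ on $(x,y)$. Extending it to $L$ shows that $r \in a \cdot \Sigma_w$.

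(b) Taking $r \ll 0$ in (a), we see that the leading coefficient of $f$ in $T$ has a dominant term at every $w$. Since $\RR^d$ is connected, it is always the same term. There can be no other term, because the weights of two terms differ by a nonconstant affine function of $w$. So the leading coefficient is a unit in $R$, and every monomial $y$ is integral.

(c) Given $p \in \Sigma_w$, choose $a \in \ZZ^n$ taking distinct values on the points of $\Sigma_w$, and let $r = a \cdot p$. At least two terms of $f$ have least weight at $(w,r)$. If all such terms had the same degree in $T$, they would still have least weight at $(w,r')$ for all $r'$ near $r$, contrary to~(a). By the Newton polygon for $v_w$, some root $\sigma_i(y)$ of $f$ therefore has valuation $r$. This says that $a \cdot p_i(w) = a \cdot p$, so $p_i(w) = p$.
\end{proof}

A Laurent series \emph{converges at} $w$ if the weights of its terms tend to infinity. Since $K$ is complete, the series in $x$ that converge at $w$ form the completion $K\langle x \rangle_w$ of $R$ for the Gauss valuation. We use the same notation for other variables and other complete fields. Let $\Omega_w$ be the completion of $\overline F$ for $v_w$. The inclusion of $R$ in $\overline F$ extends to an isometric embedding $K\langle x \rangle_w \to \Omega_w$, which takes a series to its sum. Thus
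\begin{equation} \label{eq:gauss}
v_w \Big( \sum_u c_u x^u \Big) = \min_u \, \big( \val(c_u) + u \cdot w \big),
\end{equation}
and a convergent series is determined by its sum in $\Omega_w$.

The following lemma is the analogue of the residue formula for a sum over the roots of a polynomial that lie in a disc.

\begin{lem} \label{lem:series}
Let $g \in S$, $a \in \ZZ^n$, $w_0 \in \RR^d$, and $r \in \RR \setminus (a \cdot \Sigma_{w_0})$. There is a Laurent series in $x$ over $K$ that converges at every $w$ near $w_0$, and whose sum in $\Omega_w$ is
\[
\sum_{i \, : \, a \cdot p_i(w) > r} \sigma_i(g).
\]
\end{lem}

\begin{proof}
Let $y$ and $f$ be as in Lemma~\ref{lem:fibers}, put $y_i = \sigma_i(y)$, and write
\[
\sum_{i=1}^m \frac{\sigma_i(g)}{T - y_i} = \frac{P}{f}.
\]
The coefficients of $P$ are the traces of the coefficients of $gf/(T-y) \in S[T]$. Since $S$ is integral over the integrally closed ring $R$, we have $P \in R[T]$.

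By Lemma~\ref{lem:fibers}(a), some term $\mu$ of $f$ is dominant at $(w_0,r)$, and hence at $(w,r)$ for all $w$ near $w_0$. For these $w$, the geometric series
\[
\frac{P}{f} = \frac{P}{\mu} \sum_{k \geq 0} \Big( 1 - \frac{f}{\mu} \Big)^k
\]
converges in $K\langle x, T \rangle_{(w,r)}$. In particular it converges coefficientwise, so its limit is a Laurent series $\sum_j \phi_j(x) T^j$ over $K$ that does not depend on $w$.

We claim that $\phi_{-1}$ is the required series. Summing each coefficient of $T^j$ gives a ring homomorphism $K\langle x, T \rangle_{(w,r)} \to \Omega_w \langle T \rangle_r$. The valuation $v_w(y_i) = a \cdot p_i(w)$ is different from $r$, because $\mu$ is dominant. So in $\Omega_w \langle T \rangle_r$ we have
\[
\frac{1}{T - y_i} =
\begin{cases}
T^{-1} + y_i T^{-2} + y_i^2 T^{-3} + \cdots & \mbox{if } a \cdot p_i(w) > r, \\
-y_i^{-1} - y_i^{-2} T - y_i^{-3} T^2 - \cdots & \mbox{if } a \cdot p_i(w) < r.
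\end{cases}
\]
Multiplying by $\sigma_i(g)$, summing over $i$, and taking the coefficient of $T^{-1}$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $\Sigma$ is not connected through codimension~1. Let $A$ be the union of the facets that can be linked to a given one, and let $B$ be the union of the others. Then $A \cap B$ is a union, possibly empty, of faces of dimension at most $d-2$. Hence
\[
W = \RR^d \setminus \pi(A \cap B)
\]
is open, dense, and connected. For $w \in W$, let $I(w) = \{ i : p_i(w) \in A \}$, and define the \emph{partial trace}
\[
t_w = \sum_{i \in I(w)} \sigma_i \colon L \longrightarrow \overline F.
\]
Fix a monomial $g = z^b$.

First, we show that $t_w(g)$ is the sum of a single Laurent series for all $w \in W$. Given $w_0 \in W$, choose $a \in \ZZ^n$ taking distinct values on the points of $\Sigma_{w_0}$. None of these points is in both $A$ and $B$. So there is a finite union $J$ of disjoint bounded open intervals that contains $a \cdot (A \cap \Sigma_{w_0})$ and whose closure misses $a \cdot (B \cap \Sigma_{w_0})$. Since $\pi$ is proper on $A$ and on $B$, the same holds with $w_0$ replaced by any nearby~$w$. For such $w$, the set $I(w)$ consists of those $i$ with $a \cdot p_i(w) \in J$. Applying Lemma~\ref{lem:series} at the endpoints of the intervals and taking the alternating sum, we get one series that converges to $t_w(g)$ for all $w$ near $w_0$. A series is determined by its sum, so these local series agree wherever their neighborhoods overlap. Since $W$ is connected, they are all equal to one series $\sum c_u x^u$.

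Next, we show that this series is finite. By \eqref{eq:gauss} and \eqref{eq:growth}, each nonzero term satisfies
\[
\val(c_u) + u \cdot w \ \geq \ v_w(t_w(g)) \ \geq \ \min_{1 \leq i \leq m} b \cdot p_i(w) \ \geq \ -C \, |b| \, (1 + |w|)
\]
for all $w \in W$. By density, the inequality between the outer terms holds on all of~$\RR^d$. Setting $w = -\lambda u$ and letting $\lambda \to \infty$ gives $|u| \leq C |b|$. So $t_w(g)$ is an element of $R$ that does not depend on $w$.

The monomials span $L$ over $F$, so the $F$-linear map $t_w$ is independent of $w \in W$ and takes values in $F$. Distinct field embeddings are linearly independent, so the set $\{ \sigma_i : i \in I(w) \}$ is also independent of $w$, and is stable under $\Aut(\overline F | F)$. This group permutes the embeddings of $L$ transitively. Therefore $I(w)$ is either empty for all $w \in W$, or equal to $\{1, \ldots, m\}$ for all $w \in W$. However, $\pi(A)$ and $\pi(B)$ have nonempty interior, so both meet $W$. By Lemma~\ref{lem:fibers}(c), the set $I(w)$ is nonempty for $w \in W \cap \pi(A)$, and is a proper subset of $\{1, \ldots, m\}$ for $w \in W \cap \pi(B)$. This contradiction proves the theorem.
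\end{proof}

\begin{rem}
Completeness is needed in Lemma~\ref{lem:series}, where each coefficient in the expansion of $P/f$ may be an infinite sum of elements of $K$. For instance, take the irreducible polynomial $z^2 + z + \ell$ over $\QQ$, with the $\ell$-adic valuation for a prime $\ell$, as in \cite[Example~2]{CP}. The tropicalization has two points. The partial trace of $z$ at either one is a root of the polynomial, which lies in $\QQ_\ell$ but not in $\QQ$.
\end{rem}

\end{document}
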